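# Self-gluing and the link surgery formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a pairing theorem for Zemke's bordered link surgery modules in which two boundary tori of the same 3-manifold are glued to each other. In the $U$-adic completion, the bimodule that glues two different manifolds also computes self-gluing. Consequently, $\mathbf{HF}^-$ of a 3-manifold is determined by the modules of the pieces of any decomposition along tori, whether or not the dual graph is a tree. As an application, we obtain an explicit complex computing $\mathbf{HF}^-$ of every graph manifold.

## 1. Introduction

In this paper, we compute the Heegaard Floer homology of a 3-manifold from an arbitrary decomposition along tori. Coefficients are in $\mathbb F=\mathbb Z/2$, and $\mathbf{HF}^-$ denotes the version over $\mathbb F[[U]]$. Our terminology follows [Z1].

**Definition 1.1.** A *bordered manifold* is a compact, connected, oriented 3-manifold whose boundary is a nonempty union of tori, each with an oriented basis $(\mu,\lambda)$ of its first homology. To *glue* two boundary tori is to identify them by $\mu\mapsto\mu$, $\lambda\mapsto-\lambda$.

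Every orientation reversing identification of two tori has this form for suitable bases.

Building on the link surgery formula of Manolescu and Ozsváth [MO], Zemke [Z1, Z2] assigned to a bordered manifold $M$ with $n$ boundary tori a type-$D$ module $\mathcal X(M)$ over an algebra $\mathcal K^{\otimes n}$. The main theorem of [Z1] computes the module of a union of two different manifolds along one torus. By iteration, it handles decompositions whose dual graph is a tree.

A cycle in the dual graph requires a formula for gluing two boundary tori of the same manifold. This problem is raised in [Z1, §1.3]. It is raised again in [Z2], where Zemke observes that a solution seems to require the $U$-adic completion. To our knowledge it has remained open, and we solve it here.

### 1.1. The surgery algebra

The algebra $\mathcal K$ has two idempotents $i_0,i_1$, with
$$i_0\mathcal Ki_0=\mathbb F[W,Z],\quad i_1\mathcal Ki_1=\mathbb F[U,T^{\pm1}],\quad i_1\mathcal Ki_0=\mathbb F[U,T^{\pm1}]\langle\sigma,\tau\rangle,\quad i_0\mathcal Ki_1=0.$$
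The relations are
$$\sigma W=UT^{-1}\sigma,\qquad \sigma Z=T\sigma,\qquad \tau W=T^{-1}\tau,\qquad \tau Z=UT\tau .$$
Putting $U=WZ$ in idempotent $0$ makes $U$ central. All completions in this paper are $U$-adic.

In Section 2 we recall an explicit type-$A$ module $\mathcal G$ over $\mathcal K\otimes\mathcal K$, with a commuting action of $U$. It is assembled from bimodules in [Z1]. In this notation, the pairing theorem of [Z1] reads
$$\mathcal X(M_1\cup M_2)\simeq(\mathcal X(M_1)\otimes\mathcal X(M_2))\boxtimes\mathcal G .$$

### 1.2. Pairing theorems

Our main result says that the same module computes self-gluing.

**Theorem 1.2.** *Let $M$ be a bordered manifold, and let $M^\circ$ be obtained by gluing two of its boundary tori $F_1,F_2$. Tensor $\mathcal G$ into the algebra factors of $F_1$ and $F_2$.*

1. *If $M^\circ$ has nonempty boundary, then $\mathcal X(M^\circ)\simeq\mathcal X(M)\boxtimes\mathcal G$.*
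2. *If $M^\circ$ is closed, then $\mathbf{HF}^-(M^\circ)\cong H_*(\mathcal X(M)\boxtimes\mathcal G)$ as $\mathbb F[[U]]$-modules.*

No assumption is made on the homology of $M$ or on the bases. We deduce a formula for arbitrary gluings.

**Theorem 1.3.** *Let $N$ be a connected manifold obtained from bordered manifolds $M_1,\dots,M_r$ by gluing $k\ge1$ disjoint pairs of boundary tori. Form*
$$(\mathcal X(M_1)\otimes\cdots\otimes\mathcal X(M_r))\boxtimes\underbrace{\mathcal G\boxtimes\cdots\boxtimes\mathcal G}_{k},$$
*with one copy of $\mathcal G$ for each pair, in any order. If $\partial N\neq\emptyset$, this module is homotopy equivalent to $\mathcal X(N)$. If $N$ is closed, its homology is $\mathbf{HF}^-(N)$, where $U$ acts through the last copy of $\mathcal G$.*

**Remark 1.4.** In the chiral completion used in [Z1], the expression $\mathcal X(M)\boxtimes\mathcal G$ is in general undefined, because of the discontinuity noted in [Z1, §8.3]. We make no claim about that completion. We also do not track $\mathrm{Spin}^c$ structures or absolute gradings on the glued manifold.

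### 1.3. Graph manifolds

The tree case of the pairing theorem was used in [Z3] to identify lattice homology with Heegaard Floer homology. Theorem 1.3 allows cycles, and base surfaces of any genus.

**Corollary 1.5.** *Let $N$ be a closed, connected, oriented graph manifold. Then $\mathbf{HF}^-(N)$ is the homology of a tensor product as in Theorem 1.3, in which each $\mathcal X(M_i)$ is the module of a framed unknot, negative Hopf link, or connected sum of two negative Hopf links.*

These three modules are known explicitly [Z1, §8.1, §16, Theorem 15.1].

### 1.4. Related work and outline

For the hat flavor, Lipshitz, Ozsváth and Thurston [LOT] related self-gluing to Hochschild homology, and Hanselman [Han] computed $\widehat{HF}$ of all graph manifolds. The grid algorithm of [MOT] computes $\mathbf{HF}^-$ of any 3-manifold, but not in terms of a torus decomposition.

Self-gluing amounts to surgery on the knotification of two link components. The knot Floer homology of a knotification was found by Ozsváth and Szabó [OS2], and the full complex by Borodzik, Liu and Zemke [BLZ]. Those results do not include the maps of the surgery hypercube, which are the difficulty here.

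The proof in [Z1] deforms matched moduli spaces along a connected sum neck. We instead apply the triangle map from the Ozsváth–Szabó connected sum theorem [OS1, §6] to whole hypercubes of attaching curves. This works for any number of necks.

Section 3 sets up these hypercubes, using the filling technique of [MO] and the viewpoint of [Z2]. Section 4 shows that the arc attached to a surgered component may be changed. For links in $S^3$ this is [Z1, Proposition 13.2]; we need it in connected sums of copies of $S^1\times S^2$, and give a different proof. Section 5 glues two manifolds along several tori at once. Section 6 deduces the main theorems by taking one of the two manifolds to be $T^2\times[0,1]$. Section 7 contains examples.

## 2. Link surgery modules

In this section, we recall the algebraic objects and known results that we use.

### 2.1. Bimodules

The following are defined in [Z1, §§8.2, 8.3, 14.1]. We suppress the generators of the bimodules, and read inputs from right to left.

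The *solid torus module* $\mathcal D$ is the ordinary module $\mathbb F[W,Z]\oplus\mathbb F[U,T^{\pm1}]$. Both $\sigma$ and $\tau$ send the unit of the first summand to the unit of the second.

The *merge bimodule* $\mathcal M$ is a $DA$-bimodule from $\mathcal K\otimes\mathcal K$ to $\mathcal K$, with one generator in idempotent $(0,0)$ and one in $(1,1)$. It has $\delta^1_2(a|b)=ab$ when $a$ and $b$ lie in the same ring $i_\varepsilon\mathcal Ki_\varepsilon$. Its only other operations are
$$\delta_3^1(a|b\sigma,\;c\sigma|d)=abc\,\sigma d,\qquad \delta_3^1(a|b\tau,\;c\tau|d)=abc\,\tau d .$$

The *transformer* $\mathcal T$ is the identity bimodule of $\mathcal K$ with one additional operation,
$$\delta_4^1(a,b,c\tau)=\partial_{\mathscr U}(a)\,\partial_{\mathscr V}(b)\,c\tau\qquad(a,b,c\in i_1\mathcal Ki_1).$$
The derivatives are taken in the coordinates $\mathscr U=UT^{-1}$ and $\mathscr V=T$.

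If $X$ is a type-$D$ module with two distinguished algebra factors, we put
$$X\boxtimes\mathcal G=X\boxtimes\mathcal T\boxtimes\mathcal M\boxtimes\mathcal D,$$
where $\mathcal T$ is tensored into the first of them. The variable $U$ acts by multiplication on $\mathcal D$.

### 2.2. Completions

We complete with respect to the total power of all $U$ variables, including those in copies of $\mathcal D$. Multiplication in $\mathcal K$ is continuous, because the ideals $(U^n)$ are two-sided. Each of $\mathcal D,\mathcal M,\mathcal T$ has finitely many operations, and these lower $U$-adic order by a bounded amount. Tensoring with them is therefore defined on all type-$D$ modules and preserves homotopy equivalences.

Tensor products in different algebra factors commute up to homotopy equivalence [Z1, §3.5], and strictly if one of them is with $\mathcal D$. No convergence issue arises here. Every higher operation of $\mathcal M$ or $\mathcal T$ changes the idempotent, and so occurs at most once in any composite.

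### 2.3. Known results

**Theorem 2.1** (Zemke).

1. [Z2] *A link $L$ with Morse framing $\Lambda$ in a closed, connected, oriented 3-manifold $Y$ has a module $\mathcal X_\Lambda(Y,L)$. Up to homotopy equivalence it depends only on the bordered exterior $M$, and is written $\mathcal X(M)$. Tensoring $\mathcal D$ into the factor of a boundary torus gives the module of the filling along $\lambda$, or $\mathbf{CF}^-$ of the filling if it is closed. For $Y=S^3$, one recovers the module of [Z1] with alpha-parallel arcs.*
2. [Z1, Theorem 14.1, §14.4] *For links in $S^3$, replacing an alpha-parallel arc by a beta-parallel arc tensors the module with $\mathcal T$. Also $\mathcal T\boxtimes\mathcal D\simeq\mathcal D$.*
3. [Z1, Theorem 12.1, Proposition 13.2, and part (2)] *If two different bordered manifolds are glued along one torus and the result has nonempty boundary, then $\mathcal X(M_1\cup M_2)\simeq(\mathcal X(M_1)\otimes\mathcal X(M_2))\boxtimes\mathcal G$.*
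4. [Z1, §13.8] *The variables $U_i$ of the boundary tori of $M$ give homotopic endomorphisms of $\mathcal X(M)$.*

The $U$-adic theory is developed in [Z2]. Parts (2)–(4) are proved in [Z1] for links in $S^3$, using the chiral completion. For such links the modules and maps involved are homogeneous for the Maslov and Alexander gradings. They are therefore defined before completing, and are $U$-adically continuous. The statements for general bordered manifolds follow by tensoring with $\mathcal D$ and applying (1).

## 3. Systems of attaching curves

In this section, we describe link surgery modules for arbitrary arcs. Here and in Section 4, $Y$ is $S^3$ or a connected sum of copies of $S^1\times S^2$. The link $L=K_1\cup\dots\cup K_\ell$ is oriented and has null-homologous components. We write its framing as a linking matrix $\Lambda$, and use only the torsion $\mathrm{Spin}^c$ structure.

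### 3.1. Marked splittings

**Definition 3.1.** A *marked splitting* of $(Y,L)$ consists of the following.

1. A Heegaard splitting $Y=H_\alpha\cup_\Sigma H_\beta$, such that $K_j\cap\Sigma=\{w_j,z_j\}$ and $L$ meets both handlebodies in trivial tangles.
2. Disjoint embedded arcs $a_j\subset\Sigma$ from $z_j$ to $w_j$.
3. Sets $I,J$ with $I\cup J=\{1,\dots,\ell\}$. If $j\notin I$, we require $K_j\cap H_\alpha$ to be a small push-off of $a_j$, and call $a_j$ *alpha-parallel*. If $j\notin J$, we require the same in $H_\beta$, and call $a_j$ *beta-parallel*.

The alpha curves will move in the directions $I$, and the beta curves in the directions $J$. We describe the beta side; the alpha side is symmetric.

Let $Q$ be the category with objects $0,1$ and non-identity morphisms $\sigma,\tau\colon0\to1$. A *cell* is a morphism $f$ of $Q^J$, that is, a word in $0,1,\sigma,\tau$. We set $f_j=1$ for $j\notin J$. Let $|f|$ be the number of letters $\sigma$ and $\tau$, and call $f$ a *vertex* if $|f|=0$.

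The *$f$-weight* of a class of polygons $\psi$ is the product over $j$ of
$$W_j^{n_{w_j}(\psi)}Z_j^{n_{z_j}(\psi)}\ \ (f_j=0),\qquad U_j^{n_{w_j}(\psi)}\ \ (f_j=\sigma\text{ or }1),\qquad U_j^{n_{z_j}(\psi)}\ \ (f_j=\tau).$$
When $f_j=\sigma$ or $\tau$, coefficients of inputs are specialized by $(W_j,Z_j)\mapsto(U_j,1)$ or $(1,U_j)$, respectively.

A *complete collection* $o$ is a choice of $w_j$ or $z_j$ for each $j$. It is *compatible* with $f$ if it contains $w_j$ whenever $f_j=\sigma$, and $z_j$ whenever $f_j=\tau$. It then gives a Maslov grading $\mathrm{gr}_o$. We call a multi-diagram *admissible* if it is weakly admissible for every complete collection, and we always arrange this by winding. Admissibility and the gradings make all counts below finite.

A set of attaching curves is *adapted* to a vertex $\nu$ if it bounds disks cutting $H_\beta$ into $\ell$ balls as follows. If $\nu_j=0$, the $j$-th ball contains the arc $K_j\cap H_\beta$, unknotted. If $\nu_j=1$, it contains $a_j$ in its boundary. Adapted sets exist: take a disk system for the tangle, and push its boundary off the relevant arcs $a_j$ across $z_j$.

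Let $f\colon\nu\to\nu'$ be a cell. Sets adapted to $\nu$ and $\nu'$ define the same sutured compression body relative to the basepoints weighted by $f$. They are therefore handleslide equivalent in the complement of these basepoints [OS3, §3], [JTZ, §2]. Their Floer homology is that of an unlink, with free basepoints, in a connected sum of copies of $S^1\times S^2$.

Normalize its gradings so that the top class has degree $0$. The part of the homology on which all compatible $\mathrm{gr}_o$ equal $d$ vanishes for $d>0$, and is spanned by the top class for $d=0$. Products and specializations of top classes are top classes.

**Definition 3.2.** A *beta system* $\mathcal B$ consists of an adapted set $\boldsymbol\beta_\nu$ for each vertex, and a chain $\Theta_f\in CF(\boldsymbol\beta_\nu,\boldsymbol\beta_{\nu'})$ for each cell $f\colon\nu\to\nu'$ with $|f|\ge1$. The chain $\Theta_f$ has degree $|f|-1$ in every compatible grading, and represents the top class if $|f|=1$. Using $f$-weights, we require
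$$\sum\mu_n(\Theta_{f^1},\dots,\Theta_{f^n})=0,$$
where the sum is over all factorizations of $f$ into cells of positive length.

Systems exist by induction on $|f|$, as in [MO, Lemma 8.6]. The terms with $n\ge2$ form a cycle of degree $|f|-2$. For $|f|=2$, this cycle is a sum of two representatives of the top class. For $|f|>2$, it has positive degree. In both cases it is a boundary, and we take $\Theta_f$ to be a primitive.

### 3.2. The module of a pair of systems

Let $\mathcal K^\flat$ be $\mathcal K$ with $T$ set to $1$. We call modules over its tensor powers *bare*.

For $j\in I\cap J$, both sets of curves move. In such a direction we replace the graph $0\rightrightarrows1$ by
$$0\to m_\sigma\to1,\qquad 0\to m_\tau\to1 .$$
The first edges move the alpha curves, and the second edges move the beta curves. Along the $\sigma$-path we use the weight $U_j^{n_{w_j}}$, and along the $\tau$-path $U_j^{n_{z_j}}$.

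This graph has an algebra $\mathcal K'$, with $\mathbb F[W,Z]$ at $0$ and $\mathbb F[U]$ at the other vertices. The arrows leaving $0$ obey the relations of $\sigma$ and $\tau$ in $\mathcal K^\flat$, the other two commute with $U$, and products of two arrows vanish.

Let $\mathcal A$ be an alpha system and $\mathcal B$ a beta system. A cell $c$ of the product of the $\ell$ graphs determines an alpha cell $f$, a beta cell $g$, and weights. Summing over factorizations of $f$ and $g$, put
$$D_c(x)=\sum\mu_{r+s+1}(\Theta_{f^r},\dots,\Theta_{f^1},x,\Theta_{g^1},\dots,\Theta_{g^s}).\tag{3.1}$$
By the $A_\infty$ relations, these maps define a type-$D$ module $C'(\mathcal A,\mathcal B)$ over a tensor product of copies of $\mathcal K^\flat$ and $\mathcal K'$.

We now *compress* each doubled direction. That is, we tensor with the bimodule from $\mathcal K'$ to $\mathcal K^\flat$ which keeps the vertices $0,1$ and sends two consecutive arrows to $\sigma$ or $\tau$; compare [Z1, §3.6]. The result is a bare module $C(\mathcal A,\mathcal B)$. Up to homotopy equivalence, the order of compression does not matter.

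Give the generators their absolute gradings $\mathrm{gr}_o$. A morphism is *homogeneous of degree $d$* if each $f$-component has degree $|f|+d$ in every compatible grading. The structure map of $C(\mathcal A,\mathcal B)$ is homogeneous of degree $-1$.

The gradings determine the powers of $T$. Let $\mathbf w=\{w_1,\dots,w_\ell\}$, and let $o^j$ denote $o$ with $w_j$ replaced by $z_j$. Put $A_j=\frac12(\mathrm{gr}_{\mathbf w}-\mathrm{gr}_{\mathbf w^j})$. This vanishes at vertices $\varepsilon$ with $\varepsilon_j=1$. If $\varepsilon_j=0$ and $w_j\in o$, then [Z1, Lemma 6.4] gives
$$\tfrac12(\mathrm{gr}_o-\mathrm{gr}_{o^j})=A_j+\sum_{i\,:\,z_i\in o,\ \varepsilon_i=0}\Lambda_{ij}.$$
Hence, when $f_j=0$, the $f$-component of a homogeneous morphism shifts $A_j$ by $\sum_{i:f_i=\tau}\Lambda_{ij}$.

Set $A_j(T_j)=1$. There is a unique way to insert powers of the $T_j$ so that the same shift holds for every $j$. This *lift* respects composition. It turns $C(\mathcal A,\mathcal B)$ into a module $X_\Lambda(\mathcal A,\mathcal B)$ over $\mathcal K^{\otimes\ell}$, and is a functor on homogeneous morphisms.

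**Remark 3.3.** This construction includes the modules of Theorem 2.1. Suppose that $I=\emptyset$, and that the splitting has a *meridional* diagram: each $a_j$ misses the alpha curves and meets the beta curves once. In [Z2], $\mathcal X_\Lambda(Y,L)$ is defined by pairing $\boldsymbol\alpha$ with a hypercube of attaching curves carrying local systems. Setting $T_j=1$ makes that hypercube a beta system. Its powers of $T_j$ are intersection numbers with a shadow of $K_j$. For null-homologous components these are determined by the Alexander gradings, by the grading formulas of [Z2]. Thus $X_\Lambda(\boldsymbol\alpha,\mathcal B)$ is the torsion $\mathrm{Spin}^c$ summand of $\mathcal X_\Lambda(Y,L)$.

If instead $Y=S^3$ and $J=\emptyset$, reverse $\Sigma$ and exchange $\alpha$ with $\beta$. This identifies $X_\Lambda(\mathcal A,\boldsymbol\beta)$ with the module of [Z1] for beta-parallel arcs.

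### 3.3. Transition maps

We may *freeze* one component $K$, with basepoints $w,z$. This means that we forget its arc, and index systems by the remaining components. There are three versions.

- In $C_0$, the curves are adapted to the tangle arcs of $K$, and the weight is $W^{n_w}Z^{n_z}$.
- In $C_w$, the ball of $K$ need only contain $w$, and the weight is $U^{n_w}$.
- In $C_z$, the ball of $K$ need only contain $z$, and the weight is $U^{n_z}$.

The next lemma applies with or without a frozen component. Compare [Z1, Remark 13.3] and [HMSZ].

**Lemma 3.4.** *Fix a marked splitting.*

1. *The modules $C(\mathcal A,\mathcal B)$, over all systems and almost complex structures, form a transitive system up to homogeneous homotopy.*
2. *Let $\phi$ be a diffeomorphism of $\Sigma$ supported in a disk that misses the arcs. Suppose that this disk contains at most one weighted basepoint, which $\phi$ fixes. Then $\phi$ acts as the identity on the transitive system.*

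*Proof.* A *transition* from $\mathcal B$ to $\mathcal B'$ is a filling, as in Definition 3.2, with one extra direction. Its two faces are $\mathcal B$ and $\mathcal B'$, and it has top classes along the new edges. The induction after Definition 3.2 shows that transitions exist and are unique up to homotopy. A composite of transitions is a transition.

Pairing with a transition gives a homogeneous morphism, the *transition map*. At each vertex it is the usual map for a change of Heegaard diagram, so it is a homotopy equivalence. By the $A_\infty$ relations, transition maps compose, and those for the alpha and beta sides commute, up to homotopy. We treat the almost complex structures as part of the data, and extend them from subdiagrams to larger diagrams.

Given finitely many pairs of systems, map all of them to one sufficiently wound auxiliary pair. The resulting identifications do not depend on that pair, since any two auxiliary pairs map to a third. Every transition map represents this identification. This proves (1).

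For (2), choose a pair and an auxiliary pair whose curves miss the disk. Then $\phi$ fixes all generators and changes only the almost complex structures. Choose an isotopy from $\phi$ to the identity within the disk, fixing the basepoint. Apply this isotopy fiberwise to the families of almost complex structures that define the transition map. Use $\phi$ over polygons involving only the given pair, and the identity over those involving only the auxiliary pair. All curves and basepoints are fixed, so no count changes. Thus $\phi_*$ commutes with the maps to the auxiliary pair. $\square$

### 3.4. Stabilizations

Apart from the $A_\infty$ relations and the standard invariance results, we need one analytic fact.

Let $(\Sigma_1,\boldsymbol\gamma_0,\dots,\boldsymbol\gamma_n)$ be an admissible multi-diagram. Let $\boldsymbol\delta_0,\dots,\boldsymbol\delta_n$ be small Hamiltonian translates of one attaching set $\boldsymbol\delta$ on $\Sigma_2$. Assume that any two meet minimally, and write $\theta^+$ for their top generator.

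Join $\Sigma_2$ to $\Sigma_1$ by one or more tubes, with feet in distinct components of $\Sigma_2\setminus\boldsymbol\delta$. A basepoint of $\Sigma_1$ at the foot of a tube is moved into the adjacent component of $\Sigma_2\setminus\boldsymbol\delta$. Each component without a tube receives basepoints with new variables.

**Lemma 3.5.** *For sufficiently stretched almost complex structures, and any of the weights above,*
$$\mu_n(x_1\times\theta^+,\dots,x_n\times\theta^+)=\mu_n(x_1,\dots,x_n)\times\theta^+ .$$

The components of $\Sigma_2\setminus\boldsymbol\delta$ are planar, so the new diagram is obtained by free stabilizations and 1-handle attachments. The lemma is the stabilization theorem for holomorphic polygons [HHSZ, Proposition 5.5]. See also [Z1, §13.5], and [Z4, §§6, 8] for disks and triangles. The map $x\mapsto x\times\theta^+$ preserves top classes.

## 4. Changing an arc

In this section, we show that the arc of a surgered component is irrelevant.

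**Proposition 4.1.** *Suppose $\ell\ge2$, and that two marked splittings differ only in the arc of $K=K_1$ and in whether $1$ belongs to $I$ or $J$. Let $X_\Lambda$ and $X'_\Lambda$ be their modules. Then $X_\Lambda\boxtimes\mathcal D\simeq X'_\Lambda\boxtimes\mathcal D$, where $\mathcal D$ is tensored into the factor of $K$.*

Freeze $K$, and consider the transitive systems $C_0,C_w,C_z$. Setting $Z=1$ or $W=1$ in $C_0$ gives $C_w$ or $C_z$, respectively.

Let $a$ be an arc from $z$ to $w$ that misses the other arcs. A pair of adapted systems disjoint from $a$ represents both $C_z$ and $C_w$, since $n_w=n_z$ for all of its polygons. The same holds for transitions between such pairs. We obtain an equivalence
$$a_*\colon C_z\to C_w .$$
It generally depends on $a$. We now forget the action of the variable $U$ of $K$, and regard $C_w$ and $C_z$ as infinitely generated modules over the other components.

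**Lemma 4.2.** *Up to a homogeneous homotopy, not required to commute with $U$, the map $a_*$ is independent of $a$.*

*Proof.* Let $\bar C$ be the transitive system of the link $L\setminus K$, which is nonempty. Fix a model disk containing a short arc and translates of a circle around that arc. Let $e$ be an orientation preserving embedding of the disk in $\Sigma$, missing the other arcs and taking the short arc to $a$.

Choose systems for $L\setminus K$ that miss the image of $e$. Add one model circle to each attaching set, and replace each chain $\Theta$ by $\Theta\times\theta^+$. By Lemma 3.5, this gives a pair of systems disjoint from $a$, and $x\mapsto x\times\theta^+$ is a morphism. The same lemma shows that this morphism commutes with transition maps. We obtain
$$S_e^w\colon\bar C\to C_w,\qquad S_e^z\colon\bar C\to C_z,\qquad a_*S_e^z\simeq S_e^w .$$

We claim that these maps are homotopy equivalences. It suffices to check this at each vertex. The differential of the free stabilization has the form $\partial_0+UB$, where $\partial_0$ does not involve $U$, and
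$$B(x\times\theta^-)=x\times\theta^+,\qquad B(x\times\theta^+)=0;$$
see [Z1, §13.5]. The quotient by the image of $S_e^w$ has basis $U^n x\times\theta^-$ and $U^{n+1}x\times\theta^+$, for $n\ge0$. The term $UB$ matches these generators bijectively and raises the power of $U$, while $\partial_0$ preserves it. Hence the quotient is contractible. The same argument applies to $S_e^z$.

Now let $e'$ be such an embedding for another arc $a'$. Shrinking both embeddings towards $w$ shows that $e'=\phi\circ e$, where $\phi$ is a composite of diffeomorphisms fixing $w$, each supported in a disk that misses the other arcs. Tautologically $S^w_{e'}\phi_*=\phi_*S^w_e$. By Lemma 3.4(2), $\phi_*$ is the identity on both $\bar C$ and $C_w$. Thus $S^w_e\simeq S^w_{e'}$.

Shrinking towards $z$ gives $S^z_e\simeq S^z_{e'}$ in the same way. Therefore $a_*\simeq S^w_e(S^z_e)^{-1}\simeq a'_*$. All maps and homotopies used are homogeneous. $\square$

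*Proof of Proposition 4.1.* Compress the $K$ direction last. The face of $C(\mathcal A,\mathcal B)$ with $K$-coordinate $0$ represents $C_0$. The opposite face is disjoint from $a=a_1$, and represents both $C_w$ and $C_z$.

The $\sigma$-component in the $K$ direction is the specialization $Z=1$, followed by one or two transition maps of $C_w$. The $\tau$-component is the specialization $W=1$, followed by one or two transition maps of $C_z$. By Lemma 3.4, after identifying the opposite face with $C_w$, these are the first specialization and $a_*$ composed with the second.

For $C=C_w$ or $C_z$, define $\widetilde C$ as follows. Insert the powers of $T_j$ for $j\ne1$ as in §3.2, and tensor with $\mathbb F[T_1^{\pm1}]$. Then multiply each $f$-component by $T_1^{\sum_{i:f_i=\tau}\Lambda_{i1}}$. This is a functor on homogeneous morphisms, whether or not they commute with $U$. By uniqueness of lifts,
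$$X_\Lambda\boxtimes\mathcal D\simeq\operatorname{Cone}\big(v+\widetilde{a_*}\,h\colon\mathbb A\to\widetilde C_w\big).$$
Here $\mathbb A$ is the lift of $C_0$, and $v\colon\mathbb A\to\widetilde C_w$ and $h\colon\mathbb A\to\widetilde C_z$ are the lifted specializations. None of these depends on $a$. If $H$ is the homotopy from Lemma 4.2, then $\widetilde Hh$ gives an isomorphism between the cones for $a$ and $a'$.

It remains to check continuity. Consider a term of $H(U^nx)$. Choose a compatible collection $o$ which selects, for each factor $W_j^pZ_j^q$ of that term, the basepoint with the smaller exponent. Homogeneity for $\mathrm{gr}_o$ shows that the total $U$-adic order of the term differs from $n$ by a bounded amount. Hence $\widetilde H$ extends to the completions. $\square$

## 5. Pairing along several tori

In this section, we prove the following.

**Theorem 5.1.** *Let $N$ be obtained by gluing all $k$ boundary tori of a bordered manifold $M_1$ to boundary tori of a bordered manifold $M_2$. Suppose that $\partial N\ne\emptyset$. Then*
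$$\mathcal X(N)\simeq(\mathcal X(M_1)\otimes\mathcal X(M_2))\boxtimes\mathcal G\boxtimes\cdots\boxtimes\mathcal G,$$
*with one copy of $\mathcal G$ for each pair of tori, and with $M_1$ in its first factor.*

### 5.1. The connected sum diagram

Present $M_i$ as the exterior of a link $L_i\subset S^3$ with framing $\Lambda_i$, with some boundary tori filled. Number the components so that the first $k$ of each link are to be glued. Remove a small ball at each of these components, and glue the two punctured spheres along their $k$ boundary spheres. We obtain a link
$$L\subset Y=\#^{k-1}S^1\times S^2 .$$
Its first $k$ components are connected sums, which we call *merged*. All components are null-homologous, and linking numbers add. Give $L$ the summed framing $\Lambda$.

The exterior of $L$ is the union of the exteriors of $L_1$ and $L_2$ along $k$ meridional annuli. Filling a merged component completes the gluing of the corresponding two tori, as in [Z1, Appendix A]. Thus $N$ is obtained by filling the merged components, the other components of $L_1$, and the filled components of $L_2$.

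Choose Heegaard diagrams $(\Sigma_i,\boldsymbol\alpha_i,\boldsymbol\beta_i)$ in which each $z_j$ is joined to $w_j$ by two arcs, all with disjoint interiors. One arc should meet the attaching curves in a single point on an alpha curve, and the other in a single point on a beta curve. Any diagram can be put in this form by stabilizing along each arc and running the arc over the new handle.

On $\Sigma_1$, let $a_j^{(1)}$ be the arc that misses $\boldsymbol\beta_1$, and let $b_j$ be the other arc. On $\Sigma_2$, let $a_j^{(2)}$ be the arc that misses $\boldsymbol\alpha_2$. Choose an alpha system $\mathcal A_1$ on $\Sigma_1$ and a beta system $\mathcal B_2$ on $\Sigma_2$ for these arcs. Put
$$X_1=X_{\Lambda_1}(\mathcal A_1,\boldsymbol\beta_1),\qquad X_2=X_{\Lambda_2}(\boldsymbol\alpha_2,\mathcal B_2).$$

Form $\Sigma$ by adding a tube from $w_j^{(1)}$ to $z_j^{(2)}$ for each $j\le k$. The merged component has basepoints $z_j=z_j^{(1)}$ and $w_j=w_j^{(2)}$, and arc $a_j=a_j^{(1)}*a_j^{(2)}$. This is a marked splitting of $(Y,L)$. The set $I$ consists of the components that come from $L_1$, and $J$ of those that come from $L_2$; the merged components lie in both.

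On $\Sigma$ consider the attaching sets
$$\boldsymbol\alpha_\varepsilon=\boldsymbol\alpha^{(1)}_\varepsilon\cup\boldsymbol\alpha_2,\qquad\boldsymbol\gamma=\boldsymbol\beta_1\cup\boldsymbol\alpha_2,\qquad\boldsymbol\beta_\nu=\boldsymbol\beta_1\cup\boldsymbol\beta^{(2)}_\nu .$$
Here $\boldsymbol\alpha^{(1)}_\varepsilon$ and $\boldsymbol\beta^{(2)}_\nu$ are the sets of $\mathcal A_1$ and $\mathcal B_2$. Each occurrence of $\boldsymbol\alpha_2$ or $\boldsymbol\beta_1$ is a different small Hamiltonian translate. Note that $\boldsymbol\gamma$ misses every arc $a_j$.

A domain $\psi$ on $\Sigma$ is a pair of domains $\psi_1,\psi_2$ with the same multiplicity $m_j$ at the two feet of each tube.

**Lemma 5.2.** *The curves of $\mathcal A_1$ and $\mathcal B_2$ can be chosen so that this multi-diagram is admissible.*

*Proof.* We first arrange the following property on $\Sigma_1$ and on $\Sigma_2$.

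$(*)$ A nonnegative periodic domain that vanishes at some basepoint has $n_{w_j}=n_{z_j}$ for all $j$.

Consider a set $\boldsymbol\delta$ of the system, a basepoint $p$, and a loop $\eta$ in a basis of $H_1(\Sigma_i)$ that misses the arcs. Perform finger moves of $\boldsymbol\delta$ along $\eta$ in both directions, starting and ending next to $p$. A periodic domain $P$ then has multiplicities $n_p(P)\pm\eta\cdot\partial_{\boldsymbol\delta}P$ at the two fingertips. Do this for all $\boldsymbol\delta$, $p$ and $\eta$.

If $P\ge0$ and $n_p(P)=0$, every $\partial_{\boldsymbol\delta}P$ is now null-homologous. So is the remaining part of $\partial P$, which lies on the fixed attaching set. Hence $P$ is an integral combination of complementary regions of single attaching sets. Each such region contains both or neither of $w_j,z_j$, which gives $(*)$. Further winding, away from the fingertips, makes both diagrams admissible. Adding small Hamiltonian translates of the fixed set preserves both properties.

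Now let $P=(P_1,P_2)$ be a nonnegative periodic domain on $\Sigma$ that vanishes on a complete collection. For each $j\le k$, either $P_1$ vanishes at $z_j^{(1)}$ or $P_2$ vanishes at $w_j^{(2)}$. In both cases $(*)$ gives $m_j=0$. Thus each $P_i$ vanishes on a complete collection of $\Sigma_i$, and so is zero. $\square$

The subdiagrams $(\boldsymbol\alpha_\bullet,\boldsymbol\gamma)$ and $(\boldsymbol\gamma,\boldsymbol\beta_\bullet)$ share only the set $\boldsymbol\gamma$. We may therefore choose almost complex structures satisfying Lemma 3.5 on each of them separately, and extend these to the whole multi-diagram. By that lemma, the chains $\Theta_f\times\theta^+$ and $\theta^+\times\Theta_g$ define systems $\mathcal A$ and $\mathcal B$ on $\Sigma$.

### 5.2. The triangle map

**Proposition 5.3.** *There is an isomorphism*
$$(X_1\otimes X_2)\boxtimes\mathcal M\boxtimes\cdots\boxtimes\mathcal M\cong X_\Lambda(\mathcal A,\mathcal B),$$
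*with one copy of $\mathcal M$ for each merged component.*

*Proof.* Let $C_\otimes$ be the following module, over the same algebra as $C'(\mathcal A,\mathcal B)$. At a vertex with alpha and beta coordinates $(\varepsilon,\nu)$, it is
$$CF(\boldsymbol\alpha^{(1)}_\varepsilon,\boldsymbol\beta_1)\otimes CF(\boldsymbol\alpha_2,\boldsymbol\beta^{(2)}_\nu),$$
with the tensor product taken over the ring of that vertex. Its structure map is the sum of the structure maps of the two factors.

The operation $\delta_3^1$ of $\mathcal M$ takes a $\sigma$ or $\tau$ in the first factor, followed by the same letter in the second. Hence the compression of $C_\otimes$ is the left side of the proposition with all $T_j=1$.

For a cell $c$, with alpha cell $f$ and beta cell $g$, define
$$\Phi_c(x\otimes y)=\sum\mu_{r+s+2}(\Theta_{f^r},\dots,\Theta_{f^1},\,x\times\theta^+,\,\theta^+\times y,\,\Theta_{g^1},\dots,\Theta_{g^s}).$$
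The chains $\Theta$ are those of $\mathcal A$ and $\mathcal B$. The two middle inputs lie in $CF(\boldsymbol\alpha_\varepsilon,\boldsymbol\gamma)$ and $CF(\boldsymbol\gamma,\boldsymbol\beta_\nu)$.

*The map $\Phi$ is a morphism.* Consider the $A_\infty$ relation for these inputs, and sort its terms by the inputs of the inner operation.

- Terms whose inner operation involves only the chains $\Theta$ cancel, by Definition 3.2.
- Terms whose inner operation involves exactly one middle input are computed by Lemma 3.5. They give $\Phi$ applied to the structure map of $C_\otimes$.
- Terms whose inner operation involves both middle inputs give the structure map (3.1) applied to $\Phi$.

In the second case the weights agree, because the points $w_j$ and $w_j^{(1)}$ lie in the same region of the complement of $\boldsymbol\alpha_2$. Likewise $z_j$ and $z_j^{(2)}$ lie in the same region of the complement of $\boldsymbol\beta_1$. Thus $\Phi\colon C_\otimes\to C'(\mathcal A,\mathcal B)$ is a morphism of type-$D$ modules.

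*The map $\Phi$ is homogeneous.* A complete collection $o$ on $\Sigma$ determines one on each $\Sigma_i$, by making the same choice of $w$ or $z$ for every component. Together these consist of the points of $o$ and one foot of each tube. Since
$$\mu(\psi)=\mu(\psi_1)+\mu(\psi_2)-2\sum_j m_j,$$
the quantity $\mu-2n_o$ is additive over $\Sigma_1$ and $\Sigma_2$. So all polygon maps on $\Sigma$ are homogeneous for the sum of the gradings on the two surfaces.

In particular, this sum is a relative Maslov grading on each $(\Sigma,\boldsymbol\alpha_\varepsilon,\boldsymbol\beta_\nu)$. Therefore *every generator of these diagrams lies in the torsion $\mathrm{Spin}^c$ structure*.

At each vertex, the sum differs from the absolute grading $\mathrm{gr}_o$ by a constant. The edge maps are equivalences preserving both gradings, so this constant is the same at all compatible vertices. At the final vertex neither grading depends on $o$. Hence the constant is independent of $o$, and $\Phi$ is homogeneous.

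*The map $\Phi$ is an isomorphism.* It suffices to check this at each vertex. By the gradings, we may also set all variables to zero. For generators $p,q$ of $(\Sigma,\boldsymbol\alpha_\varepsilon,\boldsymbol\beta_\nu)$, write $q\prec p$ if there is a nonzero nonnegative domain from $p$ to $q$ that avoids the weighted basepoints. By admissibility, this is a strict partial order.

Consider a nonnegative triangle class from $x\times\theta^+$ and $\theta^+\times y$ to $q$ that avoids these basepoints. Collapsing the thin strips between translates gives a nonnegative domain from $x\times y$ to $q$. If this domain is nonzero, then $q\prec x\times y$.

If it is zero, then $q=x\times y$ and the class is supported in the thin strips. Nonnegativity then forces it to be the union of the small embedded triangles, whose count is $1$ modulo $2$. Thus the matrix of $\Phi$ is unitriangular.

Finally, compress and lift. The left side of the proposition is homogeneous for the summed Alexander gradings, with shifts given by the summed matrix $\Lambda$. It is therefore the lift of the compression of $C_\otimes$. $\square$

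### 5.3. Proof of Theorem 5.1

Tensor both sides of Proposition 5.3 with $\mathcal D$ in every component that is filled to obtain $N$.

Consider the left side. By Remark 3.3 and Theorem 2.1(2), $X_2$ is $\mathcal X_{\Lambda_2}(S^3,L_2)$, and $X_1$ is $\mathcal X_{\Lambda_1}(S^3,L_1)$ with $\mathcal T$ tensored into every factor. The transformers on the filled components of $L_1$ are absorbed, since $\mathcal T\boxtimes\mathcal D\simeq\mathcal D$. By Theorem 2.1(1) and §2.2, we obtain the tensor product in Theorem 5.1.

On the right side, every component that comes from $L_1$ is filled. Using Proposition 4.1, we change their arcs one at a time. For a merged component we replace $a_j$ by $b_j*a_j^{(2)}$, and for the others we replace $a_j^{(1)}$ by $b_j$. Afterwards all arcs miss $\boldsymbol\alpha_1\cup\boldsymbol\alpha_2$, so we may take $I=\emptyset$.

The new arc of a merged component meets the original beta curves twice, once in each $\Sigma_i$. Sliding one of these two curves over the other along the arc gives a meridional diagram. By Lemma 3.4 and Remark 3.3, the right side is therefore the torsion summand of $\mathcal X_\Lambda(Y,L)$, tensored with the copies of $\mathcal D$.

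The summands for non-torsion $\mathrm{Spin}^c$ structures $\mathfrak s$ are contractible. Indeed, at each vertex such a summand is a specialization of the completed link Floer complex in $\mathfrak s$, after extending scalars and rescaling generators by powers of the $T_j$. That complex can be computed from the admissible diagram $(\Sigma,\boldsymbol\alpha_0,\boldsymbol\beta_0)$ at the initial vertex. We showed above that this diagram has no generators in $\mathfrak s$.

By Theorem 2.1(1), the right side is $\mathcal X(N)$. $\square$

## 6. Self-gluing

We now prove the main theorems.

*Proof of Theorem 1.2(1).* Let $E=F_1\times[0,1]$, with basis $(\mu,-\lambda)$ on $F_1\times\{0\}$ and $(\mu,\lambda)$ on $F_1\times\{1\}$. Gluing the first end of $E$ to $F_1$ reproduces the bordered manifold $M$. Gluing in addition the second end to $F_2$ produces $M^\circ$.

Apply Theorem 5.1 with $k=2$, and then Theorem 2.1(3):
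$$\mathcal X(M^\circ)\simeq(\mathcal X(E)\otimes\mathcal X(M))\boxtimes\mathcal G\boxtimes\mathcal G\simeq\mathcal X(E\cup M)\boxtimes\mathcal G\simeq\mathcal X(M)\boxtimes\mathcal G .$$
The last equivalence is the invariance in Theorem 2.1(1). $\square$

This argument does not require the bimodule of $E$ to be the identity bimodule, which fails in the $U$-adic topology [CZZ].

*Proof of Theorem 1.2(2).* Remove a neighborhood of a knot from $M$. Call the result $M'$, and choose the basis on the new torus so that filling along $\lambda$ returns $M$. Write $U_0$ for the variable of this torus, and consider the complex
$$P=(\mathcal X(M')\boxtimes\mathcal G)\boxtimes\mathcal D=(\mathcal X(M')\boxtimes\mathcal D)\boxtimes\mathcal G .$$

By part (1) and Theorem 2.1(1), $H_*(P)\cong\mathbf{HF}^-(M^\circ)$, with $U$ acting by $U_0$. On the other hand $P\simeq\mathcal X(M)\boxtimes\mathcal G$, equivariantly for the variable $U$ of $\mathcal G$. We must show that these two actions agree on homology.

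Let $U_2$ be the variable of $F_2$. By Theorem 2.1(4), $U_0\simeq U_2$ on $\mathcal X(M')$. The higher operations of $\mathcal T$ and $\mathcal M$ vanish when one input is $U_0$ or $U_2$. Hence these endomorphisms induce $U_0$ and $U$ on $P$, and the two actions are homotopic.

We obtain an isomorphism of $\mathbb F[U]$-modules. It is $\mathbb F[[U]]$-linear because $\mathbf{HF}^-(M^\circ)$ is finitely generated, and hence $U$-adically separated. $\square$

*Proof of Theorem 1.3.* Glue the pairs one at a time. Since $\mathcal G$ is strictly unital, tensoring with it commutes with the external tensor product with the pieces not involved in that step. As $N$ is connected, only the last step can produce a closed manifold.

Each step that leaves boundary is covered by Theorem 2.1(3) or Theorem 1.2(1), according to whether the two tori lie on different pieces or on the same piece. If the last step produces a closed manifold, the proof of Theorem 1.2(2) applies in both cases. We remove the knot from the piece containing the second torus. $\square$

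## 7. Examples

### 7.1. Graph manifolds

*Proof of Corollary 1.5.* A graph manifold can be cut along tori into solid tori and products of a pair of pants with $S^1$. These are the exteriors of the unknot and of the connected sum of two negative Hopf links. Give them any framings.

Inserting a framed negative Hopf link exterior along a torus changes the basis by a quarter rotation composed with arbitrary meridional Dehn twists [Z1, Appendix A]. These changes generate $SL_2(\mathbb Z)$ as a monoid. After finitely many insertions, every gluing therefore has the form in Definition 1.1. Now apply Theorem 1.3. $\square$

### 7.2. A family of torus bundles

As a check, we glue the two boundary tori of the negative Hopf link exterior, with framings $\lambda_1,\lambda_2$. Put $m=\lambda_1+\lambda_2$ and $n=m-2$. The result is a torus bundle $N_m$ with monodromy $\left(\begin{smallmatrix}0&-1\\1&m\end{smallmatrix}\right)$.

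The Hopf link module has generators $a,b,c,d$ in each idempotent [Z1, §16]. The transformer changes only a length two map, which $\mathcal M$ discards. Take the second component as the first factor, and put $e=a+d$. After merging, the differential in idempotent $0$ is
$$\partial b=We,\qquad\partial c=Ze .$$
The $\sigma$-map is the identity on generators. The $\tau$-map is the composite of the two length one maps, namely
$$d\mapsto T^nd,\qquad c\mapsto T^{n+2}b+UT^nc,\qquad b,e\mapsto0 .$$

This module is a direct sum. The generator $d$ spans the module of the $n$-framed unknot, and $b,c,e$ span the module of the $n$-framed left-handed trefoil. Theorem 1.2 gives
$$\mathbf{HF}^-(N_m)\cong\mathbf{HF}^-(S^3_{n}(\text{unknot}))\oplus\mathbf{HF}^-(S^3_{n}(T_{2,-3})).$$

The manifolds $N_1$ and $N_3$ are $0$-surgeries on a trefoil and on the figure-eight knot. The formula yields $\mathbb F[[U]]^2$ and $\mathbb F[[U]]^2\oplus\mathbb F$, in agreement with [OS4, §8].
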